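\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\overline{G}}
\newcommand{\Remove}{\textnormal{\textsc{Remove}}}
\newcommand{\AddRoot}{\textnormal{\textsc{AddRoot}}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Desc}{\mathrm{Desc}}

\title{Fully Dynamic Transitive Reduction\\ in Near-Linear Worst-Case Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transitive reduction of a directed graph is an inclusion-wise minimal subgraph with the same reachability relation. Goranci, Karczmarz, Momeni, and Parotsidis (2025) maintain one in $O(m+n\log n)$ amortized time per update. In the worst case they achieve $O(m+n^{1.585})$ time per edge update and $O(n^2)$ time per vertex update. All of their data structures use quadratic space.

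We maintain a transitive reduction of a general digraph in $O((m+n)\log^8 n)$ \emph{worst-case} time per vertex update, using $O((m+n)\log^5 n)$ space. For acyclic graphs both bounds drop to $O(m+n)$. Since one update can change $\Omega(m)$ edges of the reduction, for $m\ge n$ the update time is optimal on acyclic graphs and optimal up to a polylogarithmic factor in general. The algorithms are Monte Carlo with one-sided error, and their only random choice is a prime of $O(\log n)$ bits. They do not use fast matrix multiplication.
\end{abstract}

\section{Introduction}

A sparsifier is a smaller graph that can stand in for a given one as far as some property is concerned. For reachability in directed graphs, the classical sparsifier is the \emph{transitive reduction} of Aho, Garey, and Ullman~\cite{AGU72}. In a directed acyclic graph (DAG) it is unique: one discards every edge $xy$ for which another $x\to y$ path exists. In a graph with cycles, finding a smallest reachability-preserving subgraph is NP-hard. Following~\cite{GKMP25}, we therefore ask for an inclusion-wise minimal one.

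La Poutr\'e and van Leeuwen~\cite{LvL88} showed how to maintain a transitive reduction under insertions only or deletions only. The first fully dynamic data structures are due to Goranci, Karczmarz, Momeni, and Parotsidis~\cite{GKMP25}, and they come in two kinds. For a graph with $n$ vertices and $m$ edges, the combinatorial ones take $O(m)$ amortized time per update on DAGs and $O(m+n\log n)$ in general, but a single update may cost as much as $O(nm)$. The algebraic ones maintain a matrix inverse and have worst-case guarantees. An edge update takes $O(m+n^{1.528})$ time on DAGs and $O(m+n^{1.585})$ time in general, and a vertex update takes $O(n^2)$ time. The authors ask whether the bound for general graphs can be brought down to the one for DAGs.

A recent preprint~\cite{MM26} reduces the update time of dynamic matrix inverse to $O(n^{1.4998668})$ and derives faster transitive reduction algorithms from it. Algorithms of this kind still pay for an update of the inverse, however sparse the graph is. Thus, for $m=O(n)$, a factor of about $\sqrt n$ separates the worst-case and amortized bounds for edge updates, and a factor of about $n$ separates them for vertex updates. In this paper we close both gaps up to logarithmic factors.

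\subsection{Our results}

A \emph{vertex update} centered at $v$ inserts and deletes any number of edges incident to $v$. An edge update is a special case. Throughout, $m$ is the current number of edges and $c\ge 1$ is an arbitrary constant.

\paragraph*{Worst-case update times.} For DAGs we obtain a linear bound.

\begin{theorem}\label{thm:dag}
Let $G$ be an initially empty digraph that undergoes vertex updates and is always acyclic. There is a Monte Carlo data structure that maintains the transitive reduction of $G$ in $O(m+n)$ worst-case update time and $O(m+n)$ space.
\end{theorem}

Our main result removes the assumption of acyclicity at a polylogarithmic cost.

\begin{theorem}\label{thm:general}
Let $G$ be an initially empty digraph that undergoes vertex updates. There is a Monte Carlo data structure that maintains a transitive reduction of $G$ in $O((m+n)\log^8 n)$ worst-case update time and $O((m+n)\log^5 n)$ space.
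\end{theorem}

Both data structures list the edges of the reduction after every update. The listed subgraph \emph{always} has the same reachability relation as $G$. For each update of a fixed sequence, it is minimal with probability at least $1-n^{-c}$. Against an adaptive adversary, the first $t$ outputs are all correct with probability at least $1-tn^{-c}$.

The update times are close to the best possible for explicit maintenance, by an example from~\cite{GKMP25}. Take two sets $V_1,V_2$ of size $\Theta(\sqrt m)$, all edges from $V_1$ to $V_2$, all edges from $V_1$ to a vertex $a$, and all edges from a vertex $b$ to $V_2$. Each insertion or deletion of $ab$ changes $\Omega(m)$ edges of the reduction. In particular, Theorem~\ref{thm:general} answers the question of~\cite{GKMP25} up to a polylogarithmic factor on $m$. It is polynomially faster than the requested bound whenever $m\le n^{1.528-\varepsilon}$.

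\paragraph*{Space.} The data structures of~\cite{LvL88,GKMP25} use $O(n^2)$ space, and~\cite{GKMP25} relates this to the difficulty of building small all-pairs reachability oracles. Our results show that maintaining the reduction does not require such an oracle.

\paragraph*{What remains open.} We do not obtain a deterministic algorithm, nor a bound free of logarithms for general graphs. Consequently, the worst-case bounds of~\cite{GKMP25} remain better by a polylogarithmic factor on graphs so dense that those bounds are $O(m)$. We load a given initial graph by $n$ vertex updates, which on dense graphs is slower than their $O(n^\omega)$ initialization.

The amortized data structures of~\cite{GKMP25} are deterministic and can also delete an arbitrary edge set in one operation, which ours cannot. A near-linear worst-case bound for that operation would be surprising. Starting from a complete DAG, it would give the transitive reduction of any DAG in $\widetilde O(n^2)$ time after input-independent preprocessing.

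\subsection{Related work}

Dynamic transitive closure has been approached both combinatorially~\cite{RZ16} and through dynamic matrix inverse~\cite{San04,BNS19}. King and Sagert~\cite{KS02} introduced counting paths in a DAG modulo a random prime, and Karczmarz and Sankowski~\cite{KS23} used path counting to obtain worst-case bounds on sparse graphs. Theorem~\ref{thm:dag} is a short adaptation of this technique.

The proof of Theorem~\ref{thm:general} borrows from several areas. Strongly connected components of nested subgraphs underlie the separator hierarchy of~\cite{BPW19} and directed expander hierarchies~\cite{BBST24,HSW25}. Representing a digraph by DAGs is the theme of~\cite{AHW25,HJS26}. We also use routing with exponential lengths~\cite{AAFPW97}, region growing~\cite{LR99,KPRT97}, and background rebuilding at geometric time scales~\cite{OvL81,NS17}. Our contribution is a DAG that encodes the transitive reduction of a general graph, together with a deterministic way to maintain it with little worst-case work.

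\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:reduction} reduces general graphs to DAGs, and Section~\ref{sec:ds} gives the two data structures. Appendix~\ref{app:tethers} proves the routing lemma used for rebuilding.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graph theory.} Graphs are directed and have no loops or parallel edges. The vertex set $V$ is fixed, $n=|V|\ge 2$, and we put $L=\lceil\log_2 n\rceil+1$. We write $G[U]$ for the subgraph induced by $U$, and $G-S$ for the graph with the vertices of $S$ deleted. The \emph{condensation} $\bG$ is the DAG whose vertices are the strongly connected components (SCCs) of $G$. It has an edge $XY$, for $X\ne Y$, if some edge of $G$ leads from $X$ to $Y$.

We use the word RAM with $\Theta(\log n)$-bit words. A vertex update changes $m$ by less than $2n$, so it does not matter whether $m+n$ is measured before or after it.

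\paragraph*{Transitive reduction.} A transitive reduction of $G$ is an inclusion-wise minimal spanning subgraph with the same reachability relation. An edge $xy$ of a DAG is \emph{redundant} if there is an $x\to y$ path with at least two edges.

\begin{theorem}[\cite{AGU72}]\label{thm:agu}
The non-redundant edges of a DAG form its unique transitive reduction.
\end{theorem}

\begin{theorem}[\cite{GKRST91}]\label{thm:scss}
An inclusion-wise minimal strongly connected spanning subgraph of a strongly connected digraph can be computed deterministically in $O(m+n\log n)$ time.
\end{theorem}

A path between two vertices of one SCC never leaves that SCC. Hence we obtain a transitive reduction of $G$ by applying Theorem~\ref{thm:scss} to each SCC and adding one edge of $G$ for each non-redundant edge of $\bG$. We can afford to do this after every update, so the task is to find the redundant edges of $\bG$.

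\section{Technical overview}\label{sec:overview}

\subsection{DAGs}

For every edge $xy$ we store the number of $x\to y$ paths modulo a random prime. To process an update at $z$, we only need the numbers of paths into $z$ and out of $z$. These can be computed from scratch in linear time, so no counts for other pairs have to be stored.

\subsection{General graphs}

As observed in~\cite{GKMP25}, one cannot simply run a DAG algorithm on $\bG$, because one deletion may shatter an SCC into many pieces. We run it on a larger DAG that already contains the pieces.

\paragraph*{Clusters.} We arrange the vertices in $O(\log n)$ layers $V_1,V_2,\dots$ and select some SCCs of the graphs $G[V_1\cup\dots\cup V_i]$, which we call clusters. We join two clusters by an edge if they are disjoint and $G$ has an edge from the first to the second. The resulting graph is acyclic, and removing a vertex changes at most one cluster per layer. If every SCC of $G$ is a cluster, then this DAG and $\bG$ agree on which edges between SCCs are redundant.

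\paragraph*{Tethers.} To make sure that the SCCs are clusters, we give each vertex a certificate. A vertex is either the root of a cluster, or it is \emph{tethered} by a closed walk to a root of its own layer or to a vertex that lies higher. An SCC can fail to be a cluster only if it contains an \emph{exposed} vertex, that is, one that has no layer or whose tether has been hit by an update. The tethers have polylogarithmic congestion, so each update exposes only polylogarithmically many vertices.

\paragraph*{Rebuilding.} Given $k$ exposed vertices, we move them to a new top layer and find new certificates for them, at the price of exposing a separator of size $k/4$. This takes $O(k)$ near-linear-time steps. Moving a vertex between layers does not change $G$, so it breaks no tether, and the overheads of the layers add up instead of multiplying. We perform this procedure in the background at $O(\log n)$ time scales. At the shortest scale only polylogarithmically many vertices are exposed, and we handle them by graph searches.

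\section{Reductions}\label{sec:reduction}

This section is deterministic. We define the auxiliary DAG and show how to recover a transitive reduction of $G$ from its redundant edges.

\subsection{The cluster graph}

A \emph{hierarchy} consists of at most $L$ pairwise disjoint \emph{layers} $V_1,V_2,\ldots\subseteq V$ and sets of \emph{roots} $R_i\subseteq V_i$. Layers may be empty, and they need not cover $V$. We write $V_{\le i}=V_1\cup\dots\cup V_i$ and require the following.

\begin{invariant}\label{inv:root}
For every $i$, each SCC of $G[V_{\le i}]$ contains at most one vertex of $R_i$.
\end{invariant}

The \emph{cluster} $C_r$ of a root $r\in R_i$ is the SCC of $G[V_{\le i}]$ that contains $r$. Each vertex lies in at most one cluster per layer, and two clusters that intersect are nested. The \emph{cluster graph} $N$ has vertex set $V$. It has an edge $rr'$ if and only if $r$ and $r'$ are roots, $C_r\cap C_{r'}=\emptyset$, and $G$ has an edge from $C_r$ to $C_{r'}$.

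\begin{lemma}\label{lem:acyclic}
The graph $N$ is acyclic and has at most $L^2m$ edges. It can be computed in $O(L^2(m+n))$ time.
\end{lemma}
\begin{proof}
Suppose that $N$ has a cycle. Let $r\in R_i$ be a root on it with $i$ maximum, and let $r'$ be its successor. The union of the clusters on the cycle is a subset of $V_{\le i}$ that induces a strongly connected subgraph. It is therefore contained in $C_r$, which contradicts $C_r\cap C_{r'}=\emptyset$.

To compute $N$, first find the SCCs of every $G[V_{\le i}]$. For each edge $xy$ of $G$, inspect the at most $L^2$ pairs of clusters $C\ni x$ and $C'\ni y$. Since intersecting clusters are nested, $C$ and $C'$ are disjoint exactly when $y\notin C$ and $x\notin C'$. Duplicate edges are removed by radix sort.
\end{proof}

If $XY$ is an edge of $\bG$ with $X=C_r$ and $Y=C_{r'}$, then $rr'$ is an edge of $N$. The next lemma compares the two edges.

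\begin{lemma}\label{lem:transfer}
Let $XY$ be an edge of $\bG$ with $X=C_r$ and $Y=C_{r'}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $rr'$ is redundant in $N$, then $XY$ is redundant in $\bG$.
\item If $\bG$ has an $X\to Y$ path with at least two edges, all of whose vertices are clusters, then $rr'$ is redundant in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $r,r_1,\dots,r_q,r'$ be a path in $N$ with $q\ge1$, and let $Z_i$ be the SCC of $G$ containing $C_{r_i}$. Consecutive members of $X,Z_1,\dots,Z_q,Y$ are equal or joined by an edge of $\bG$. Adjacent clusters are disjoint, so $Z_1\ne X$ and $Z_q\ne Y$. If $Z_1=Y$, the acyclicity of $\bG$ would force $Z_q=Y$. Thus $Z_1$ is an interior vertex of an $X\to Y$ path.

For (2), distinct SCCs are disjoint, so the roots of the clusters along the path form a path in $N$.
\end{proof}

We modify a hierarchy by two operations. $\Remove(v)$ takes $v$ out of its layer, if it has one, and out of the roots. $\AddRoot(r)$ turns a vertex of a layer into a root of that layer; it may be called only if Invariant~\ref{inv:root} is preserved.

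\begin{lemma}\label{lem:ops}
$\Remove$ preserves Invariant~\ref{inv:root}. The effect of either operation on $N$ can be realized by at most $2L$ vertex updates, which can be computed in $O(L^3(m+n))$ time. Every intermediate graph is a subgraph of the old or the new cluster graph.
\end{lemma}
\begin{proof}
Deleting $v$ from $G[V_{\le i}]$ can only split the SCC containing $v$, and it leaves all other SCCs intact. This proves the first claim. It also shows that only the at most $L$ clusters containing $v$ change or disappear. $\AddRoot$ creates one cluster and changes no other.

In either case, let $Q$ be the set of affected roots. The old and the new cluster graph have the same edges outside $Q$. Compute the new graph by Lemma~\ref{lem:acyclic}. Isolate the vertices of $Q$ one at a time, and then insert their new edges one vertex at a time.
\end{proof}

Two further changes affect neither $N$ nor Invariant~\ref{inv:root}: appending a new top layer without roots, and updating $G$ at a vertex that belongs to no layer.

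\subsection{Tethers and exposed vertices}

Let $\kappa=O(\log^3 n)$ be the integer from Lemma~\ref{lem:tether} below. A hierarchy is \emph{tethered} if every non-root vertex $u$ of every layer $V_i$ stores a set $W_u\ni u$, its \emph{tether}, such that the following holds.

\begin{invariant}\label{inv:tether}
For every layer $V_i$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each tether $W_u$ with $u\in V_i$ induced a strongly connected subgraph of $G$ when it was created;
\item each such tether contains a vertex of $R_i\cup(V\setminus V_{\le i})$;
\item each vertex of $G$ lies in at most $\kappa$ such tethers.
\end{enumerate}
\end{invariant}

$\Remove(v)$ discards the tether of $v$. It preserves Invariant~\ref{inv:tether}, because $V_{\le i}$ can only shrink and a root that leaves $R_i$ also leaves $V_{\le i}$. Appending a higher layer does not affect the conditions on $V_i$.

A tether is \emph{broken} if one of its vertices has been the center of an update of $G$ since the tether was created. An unbroken tether still induces a strongly connected subgraph. A vertex is \emph{exposed} if it belongs to no layer or its own tether is broken. Note that a call to $\Remove$ does not by itself break any tether.

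\begin{lemma}\label{lem:scc}
In a tethered hierarchy, every SCC of $G$ without an exposed vertex is a cluster.
\end{lemma}
\begin{proof}
Let $Z$ be such an SCC, and let $V_i$ be the highest layer that meets $Z$. Then $Z\subseteq V_{\le i}$, so $Z$ is an SCC of $G[V_{\le i}]$. It suffices to show that $Z$ meets $R_i$. Take $u\in Z\cap V_i$. If $u$ is not a root, its tether is unbroken, so $W_u\subseteq Z\subseteq V_{\le i}$. By Invariant~\ref{inv:tether}(2), $W_u$ contains a vertex of $R_i$.
\end{proof}

\begin{lemma}\label{lem:output}
Suppose that we are given a tethered hierarchy, its $b$ exposed vertices, and a set of \emph{flagged} edges of $N$, all of which are redundant in $N$. In $O((b+L^2)(m+n))$ time we can compute a subgraph of $G$ with the same reachability relation. If all redundant edges of $N$ are flagged, this subgraph is a transitive reduction of $G$.
\end{lemma}
\begin{proof}
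Compute $\bG$, and call an SCC \emph{dirty} if it contains an exposed vertex. For each dirty $Z$, find the sets $\Anc(Z)$ and $\Desc(Z)$ of its proper ancestors and proper descendants in $\bG$. As in~\cite{GKMP25}, mark an edge $XY$ of $\bG$ if, for some dirty $Z$,
\begin{enumerate}[label=(\arabic*)]
\item $X\in\Anc(Z)$ and $Y\in\Desc(Z)$, or
\item $X=Z$ and $Y$ has an in-neighbor in $\Desc(Z)$, or
\item $Y=Z$ and $X$ has an out-neighbor in $\Anc(Z)$.
\end{enumerate}
If neither $X$ nor $Y$ is dirty, then $X=C_r$ and $Y=C_{r'}$ for some roots $r,r'$ by Lemma~\ref{lem:scc}. In this case, mark $XY$ also if $rr'$ is flagged. Output one edge of $G$ for each unmarked edge of $\bG$, together with the subgraphs given by Theorem~\ref{thm:scss} for the SCCs.

\underline{Correctness:} every marked edge is redundant, by inspection of (1)--(3) and by Lemma~\ref{lem:transfer}(1). By Theorem~\ref{thm:agu}, the output therefore preserves reachability.

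Now assume that all redundant edges of $N$ are flagged, and let $P$ be an $X\to Y$ path with at least two edges for some edge $XY$ of $\bG$. If $P$ has a dirty interior, first, or last vertex, then $XY$ is marked by (1), (2), or (3), respectively. Otherwise all vertices of $P$ are clusters, and $XY$ is marked by Lemma~\ref{lem:transfer}(2). So exactly the redundant edges are marked.

\underline{Running time:} each dirty SCC takes $O(m+n)$ time. Finding the roots of the other SCCs, reading the flags, and applying Theorem~\ref{thm:scss} take $O(L^2(m+n))$ time.
\end{proof}

\section{Dynamic Transitive Reduction}\label{sec:ds}

We treat DAGs in Section~\ref{sec:dag} and general graphs in Section~\ref{sec:general}. Both data structures use a single prime $p$, chosen uniformly at random from $[P,2P]$ at initialization. Here $P=\Theta(n^{c+4})$ with a sufficiently large hidden constant. Sampling $p$ takes polylogarithmic expected time.

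\subsection{Dynamic Transitive Reduction on DAGs}\label{sec:dag}

\begin{lemma}\label{lem:dag}
Let $D$ be an initially empty DAG on $V$ that undergoes vertex updates. A set of flagged edges of $D$ can be maintained in $O(|E(D)|+n)$ worst-case update time and space. Every flagged edge is redundant. At any moment of an update sequence that does not depend on $p$, all redundant edges are flagged with probability at least $1-n^{-c}$.
\end{lemma}
\begin{proof}
Let $\pi(x,y)$ be the number of $x\to y$ paths, with $\pi(x,x)=1$. For each edge $xy$ we store $\pi(x,y)\bmod p$, and we flag the edge if this residue is not $1$.

Consider an update centered at $z$, and let $\pi'$ count paths after it. In a DAG, the concatenation of an $x\to z$ path and a $z\to y$ path is a path. Paths that avoid $z$ are unaffected by the update. Hence, for $x,y\ne z$,
\begin{equation}\label{eq:count}
\pi'(x,y)=\pi(x,y)-\pi(x,z)\,\pi(z,y)+\pi'(x,z)\,\pi'(z,y).
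\end{equation}
We compute $\pi(z,\cdot)$ modulo $p$ in topological order, using $\pi(z,y)=\sum_{xy\in E(D)}\pi(z,x)$ for $y\ne z$. We obtain $\pi(\cdot,z)$, $\pi'(z,\cdot)$, and $\pi'(\cdot,z)$ in the same way. The last two vectors give the values for the edges incident to $z$, and \eqref{eq:count} gives the values for all other edges.

\underline{Correctness:} the stored residues are always exact. An edge $xy$ is redundant if and only if $\pi(x,y)>1$, so flagged edges are redundant. A redundant edge is missed only if $p$ divides $\pi(x,y)-1$. A path in a DAG is determined by its vertex set, so this positive integer is below $2^n$ and has at most $n$ prime divisors. There are at most $n^2$ edges, and $[P,2P]$ contains $\Omega(P/\log P)$ primes. The failure probability is thus $O(n^3\log P/P)\le n^{-c}$.

\underline{Update time:} we make a constant number of passes over the graph, and each arithmetic operation takes constant time.
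\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
Apply Lemma~\ref{lem:dag} to $G$, output the unflagged edges, and use Theorem~\ref{thm:agu}.
\end{proof}

\subsection{Dynamic Transitive Reduction on General Graphs}\label{sec:general}

New layers are built by the following procedure, which is described in Appendix~\ref{app:tethers}. It is divided into steps so that it can run in the background.

\begin{lemma}\label{lem:tether}
There are an integer $\kappa=O(\log^3 n)$ and a deterministic procedure with the following guarantees. Its input is an induced subgraph $H$ of $G$ and a set $T\subseteq V(H)$ of $k$ vertices. It runs for at most $2k$ steps, and vertices may be deleted from $H$ between steps. Each step takes $O((m+n)\log n)$ time, and the space is $O(m+\kappa n)$. It produces sets $S\subseteq V$ and $A\subseteq T$ such that, for the final graph $H$:
\begin{enumerate}[label=\textup{(\arabic*)}]
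\item $|S|\le k/4$;
\item every SCC of $H-S$ contains at most one vertex of $A$;
\item every $u\in (T\cap V(H))\setminus A$ has received a set $W_u$ that contains $u$ and a vertex of $A$, and that induced a strongly connected subgraph of $H$ when it was computed;
\item every vertex lies in at most $\kappa$ of the sets $W_u$.
\end{enumerate}
\end{lemma}

\subsubsection{The data structure}

For each \emph{level} $j=1,\dots,L$, let $\tau_j=2^{L-j}$. Thus $\tau_1\ge n$ and $\tau_L=1$. Put
\[
\beta=4(1+L\kappa)=O(\log^4 n).
\]
Level $j$ stores a \emph{published} tethered hierarchy $\cH_j$ with $j$ layers. It may also run a \emph{job}, which builds the next version of $\cH_j$ in a \emph{working} hierarchy. Initially $G$ has no edges, and every $\cH_j$ has $V_1=R_1=V$ and all other layers empty. We let $\cH_0$ be the hierarchy with no layers, in which all vertices are exposed.

Every published or working hierarchy refers to the current graph $G$. It has its own instance of Lemma~\ref{lem:dag}, run on its cluster graph. By Lemmas~\ref{lem:acyclic}, \ref{lem:ops}, and~\ref{lem:dag}, a call to $\Remove$ or $\AddRoot$ takes $O(L^3(m+n))$ time, including the updates of this instance.

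\subsubsection{Rebuilding a level}

When a job of level $j$ starts, it copies $\cH_{j-1}$, including the tethers and the instance of Lemma~\ref{lem:dag}. The copy becomes its working hierarchy. Let $T$ be the set of vertices exposed in $\cH_{j-1}$ at this moment, and let $k=|T|$. Let $H$ be the subgraph of $G$ induced by the vertices that have not been the center of an update since the job started. Initially $H=G$, and afterwards $H$ only loses vertices. The job has four stages.
\begin{enumerate}[label=(J\arabic*)]
\item Run Lemma~\ref{lem:tether} on $H$ and $T$, obtaining $S$, $A$, and the sets $W_u$.
\item Call $\Remove(v)$ for every $v\in T\cup S$, one call per step.
\item In one step, append the layer $V_j=(T\setminus S)\cap V(H)$ with no roots. Give each $u\in V_j\setminus A$ the tether $W_u$.
\item Call $\AddRoot(r)$ for every $r\in A$ that is still in $V_j$, one call per step.
\end{enumerate}
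A job has at most $2k+5k/4+1+k\le 5k+1$ steps, and each step takes $O(L^3(m+n))$ time.

\subsubsection{Vertex updates}

The updates are numbered $1,2,\dots$. Update number $t$, centered at $v$, is handled as follows.
\begin{enumerate}[label=(U\arabic*)]
\item Call $\Remove(v)$ in every published and every working hierarchy. Mark as broken every stored tether that contains $v$, including the sets $W_u$ already computed by running jobs. Delete $v$ from the graph $H$ of every job. Then change the edges of $G$.
\item For $j=1,\dots,L$, do the following. If $\tau_j$ divides $t$, start a job of level $j$. If level $j$ has a job, perform its next $11\beta$ steps, or all remaining steps if there are fewer. If it has a job and $\tau_j$ divides $t+1$, end the job and publish its working hierarchy as the new $\cH_j$.
\item Apply Lemma~\ref{lem:output} to $\cH_L$ and the flags of its cluster graph, and output the result.
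\end{enumerate}
When the edges of $G$ change in (U1), the vertex $v$ belongs to no layer of any hierarchy. Hence all cluster graphs remain up to date.

\begin{lemma}\label{lem:valid}
A working hierarchy always satisfies Invariant~\ref{inv:root}. Once its job has completed all four stages, it is tethered.
\end{lemma}
\begin{proof}
The layers $V_1,\dots,V_{j-1}$ come from a tethered hierarchy and are changed only by $\Remove$. So they satisfy both invariants. After (J2) they are disjoint from $T\cup S$, and in particular from the new layer.

Step (U1) removes every updated vertex from the working hierarchy. From (J3) on, the graph $G[V_{\le j}]$ is therefore an induced subgraph of $H-S$. By Lemma~\ref{lem:tether}(2), each of its SCCs contains at most one vertex of $A$. This gives Invariant~\ref{inv:root} for $V_j$ and justifies the calls in (J4).

After (J4) we have $R_j=A\cap V_j$. By Lemma~\ref{lem:tether}(3), every other vertex of $V_j$ has a tether containing some $a\in A$. If $a\in V_j$, then $a$ is a root. Otherwise $a$ belongs to no layer, since $A\subseteq T$. Together with Lemma~\ref{lem:tether}(4), this gives Invariant~\ref{inv:tether} for $V_j$.
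\end{proof}

\begin{lemma}\label{lem:exposed}
Every job completes all four stages before it is published. At all times, $\cH_j$ has at most $\beta\tau_j$ exposed vertices, for $j=1,\dots,L$.
\end{lemma}
\begin{proof}
We use induction on the order in which jobs start. The initial version of $\cH_j$ has no tethers and is replaced during update $2\tau_j-1$. Until then it has fewer than $2\tau_j$ exposed vertices.

Consider a job of level $j$ that starts during update $s$. For $j>1$, induction gives $k\le\beta\tau_{j-1}=2\beta\tau_j$. For $j=1$ we have $k=n\le\tau_1$, so the same bound holds. The job thus has at most $5k+1\le 11\beta\tau_j$ steps. It may perform $11\beta$ steps in each of the updates $s,\dots,s+\tau_j-1$, so it finishes in time.

Its result is replaced during update $s+2\tau_j-1$. Until then, fewer than $2\tau_j$ updates have arrived since the job started. Let $F$ be the set of their centers. We count the two kinds of exposed vertices.

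A vertex with no layer lies in $S\cup F$. Indeed, every vertex that had no layer in $\cH_{j-1}$ belongs to $T$, and all of $T\setminus(S\cup F)$ is in $V_j$.

A broken tether contains a vertex of $F$. Indeed, the tethers that were already broken at the start belonged to vertices of $T$ and were discarded in (J2), and the tethers of $V_j$ were created after the start. Each vertex of $F$ lies in at most $L\kappa$ tethers.

The number of exposed vertices is therefore at most
\[
|S|+|F|(1+L\kappa)\le \frac{2\beta\tau_j}{4}+2\tau_j\cdot\frac{\beta}{4}=\beta\tau_j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\underline{Correctness:} by Lemmas~\ref{lem:valid} and~\ref{lem:exposed}, $\cH_L$ is a tethered hierarchy with at most $\beta$ exposed vertices. The flags are never used to modify a hierarchy, so the cluster graphs are determined by the update sequence and do not depend on $p$. By Lemmas~\ref{lem:output} and~\ref{lem:dag}, the output always preserves reachability, and it is a transitive reduction with probability at least $1-n^{-c}$.

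\underline{Update time:} one hierarchy, with its tethers and path counts, occupies $O(L^2m+L\kappa n)$ words. Within that time we can copy it, scan its tethers, or list its exposed vertices. Each of these actions happens $O(L)$ times per update. Step (U1) makes at most $2L$ calls to $\Remove$, and (U3) takes $O(\beta(m+n))$ time. The dominant cost comes from the at most $11\beta L$ job steps in (U2). They take
\[
O\bigl(\beta L\cdot L^3(m+n)\bigr)=O\bigl((m+n)\log^8 n\bigr)
\]
time. All graphs involved are derived from the current $G$, so $m$ is the current number of edges.

\underline{Space:} there are at most $2L$ hierarchies and $L$ running instances of Lemma~\ref{lem:tether}. Each graph $H$ is stored as a subset of $V$. The total is $O(L^3m+L^2\kappa n)=O((m+n)\log^5 n)$.
\end{proof}

\subsubsection{Adaptive adversaries}

For either data structure, consider an ideal execution in which exactly the redundant edges are flagged. Its outputs are a deterministic function of the updates. Once the adversary's own random choices are fixed, the update sequence that it produces against the ideal execution is fixed too, and it is independent of $p$. The real execution has the same outputs until it first reads a wrong flag. By Lemma~\ref{lem:dag} and a union bound, this happens within the first $t$ updates with probability at most $tn^{-c}$.

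\appendix
\section{Computing Tethers under Vertex Deletions}\label{app:tethers}

We prove Lemma~\ref{lem:tether}. The procedure has two phases. The first connects vertices of $T$ by short closed walks, making a vertex longer whenever it is used. The vertices that get no walk end up far from each other, and the second phase separates them by region growing.

There is nothing to do if $k=0$, so let $1\le k\le n$. Put
\[
\mu=CL^2,\qquad h=\lceil\log_2(17\mu n)\rceil,\qquad \kappa=\lceil\mu\log_2(17n)\rceil,\qquad \Delta=\lceil\mu^2n/k\rceil,\qquad \varepsilon=h/\Delta,
\]
where the integer constant $C$ is large enough that $\mu\ge 68hL$. Such a constant exists because $h=O(L+\log C)$. Then $\kappa=O(\log^3n)$, $k\Delta\le 2\mu^2n$, and $\varepsilon\le1$.

Every vertex $x\in V$ has an integer length $w(x)$, initially $\mu$. The length of a path is the sum of the lengths of its vertices, including both ends. Let $d$ denote distance in the current graph $H$. Lengths only grow and $H$ only loses vertices, so distances between surviving vertices never decrease.

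\subsection{Routing}

Start with $A=\emptyset$, and process the vertices $u\in T$ one per step. Skip $u$ if it has been deleted. Otherwise compute $d(u,\cdot)$ and $d(\cdot,u)$ by Dijkstra's algorithm, and distinguish two cases.
\begin{enumerate}[label=(\arabic*)]
\item Some $a\in A\cap V(H)$ satisfies $d(u,a)+d(a,u)\le4\Delta$. Let $W_u$ be the union of the vertex sets of a shortest $u\to a$ path and a shortest $a\to u$ path. Increase $w(x)$ by $\lceil w(x)/\mu\rceil$ for every $x\in W_u$.
\item There is no such $a$. Add $u$ to $A$.
\end{enumerate}
This establishes item (3) of Lemma~\ref{lem:tether}. Moreover, from now on,
\begin{equation}\label{eq:far}
d(a,b)+d(b,a)>4\Delta\qquad\text{for all distinct } a,b\in A\cap V(H).
\end{equation}

\begin{lemma}\label{lem:load}
At all times $w(V)\le17\mu n$. Every vertex lies in at most $\kappa$ of the sets $W_u$.
\end{lemma}
\begin{proof}
Since $w(x)\ge\mu$, each increment is at most $2w(x)/\mu$. When $W_u$ is chosen, we have $w(W_u)\le4\Delta$, so one step increases $w(V)$ by at most $8\Delta/\mu$. Hence $w(V)\le\mu n+8k\Delta/\mu\le17\mu n$.

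A vertex that lies in $q$ of the sets has length at least $\mu(1+1/\mu)^q\ge\mu 2^{q/\mu}$. Therefore $q\le\mu\log_2(17n)\le\kappa$.
\end{proof}

This proves item (4). It also shows that all lengths fit in $O(\log n)$ bits.

\subsection{Separation}

The lengths are now fixed. Start with $S=\emptyset$. Each step computes the SCCs of $H-S$. If none of them contains two vertices of $A$, the procedure stops, and item (2) holds.

Otherwise, let $K$ be an SCC containing distinct $a,b\in A$, and let $d_K$ denote distance in $H[K]$. By \eqref{eq:far}, we may name the two vertices so that $d_K(a,b)>2\Delta$. Then the sets
\[
\{x\in K: d_K(a,x)\le\Delta\}\qquad\text{and}\qquad\{x\in K: d_K(x,b)\le\Delta\}
\]
are disjoint, so one of them has at most $|K|/2$ vertices. We assume that it is the first. In the other case we reverse all edges for this step and exchange $a$ and $b$.

Write $f(x)=d_K(a,x)$. For an integer $\rho\ge0$, define
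\[
B_\rho=\{x\in K: f(x)\le\rho\},\qquad \Gamma_\rho=\{x\in K: f(x)-w(x)\le\rho<f(x)\}.
\]
Every edge $xy$ of $H[K]$ satisfies $f(y)-w(y)\le f(x)$. Hence every edge of $H[K]$ that leaves $B_\rho$ ends in $\Gamma_\rho$.

\begin{lemma}\label{lem:radius}
There is $\rho\in\{1,\dots,\Delta\}$ with $|\Gamma_\rho|\le\varepsilon\, w(B_\rho\cup\Gamma_\rho)$.
\end{lemma}
\begin{proof}
Let $g(\rho)=\sum_{i=0}^{\rho-1}|\Gamma_i|$. A vertex $x$ lies in at most $w(x)$ of the sets $\Gamma_i$. If it lies in one with $i<\rho$, then $x\in B_\rho\cup\Gamma_\rho$. By Lemma~\ref{lem:load}, it follows that
\[
g(\rho)\le w(B_\rho\cup\Gamma_\rho)\le17\mu n.
\]
Also $g(1)\ge1$, because $a\in\Gamma_0$. If no suitable $\rho$ existed, we would have $g(\rho+1)>(1+\varepsilon)g(\rho)$ for $\rho=1,\dots,\Delta$. Since $\varepsilon\le 1$, this would give
\[
g(\Delta+1)>(1+\varepsilon)^\Delta\ge2^{\varepsilon\Delta}=2^h\ge17\mu n,
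\]
a contradiction.
\end{proof}

The step ends by adding $\Gamma_\rho$ to $S$ for such a radius $\rho$. The sets $B_\rho$ and $\Gamma_\rho$ change at no more than $2n$ values of $\rho$, so a suitable radius can be found by sorting these values.

\begin{proof}[Proof of Lemma~\ref{lem:tether}]
Items (2)--(4) were shown above. It remains to bound the size of $S$ and the running time.

\underline{Size of $S$:} in each step, charge $\varepsilon w(x)$ to every $x\in B_\rho\cup\Gamma_\rho$. By Lemma~\ref{lem:radius}, this pays for the vertices added to $S$. A vertex is charged at most once as a member of $\Gamma_\rho$, since it then joins $S$. When it is charged as a member of $B_\rho$, its new SCC in $H-S$ is contained in $B_\rho$, which has at most $|K|/2$ vertices. Deletions never enlarge an SCC, so this happens at most $\log_2n$ times. Every vertex is thus charged at most $L$ times, and
\[
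|S|\le\varepsilon L\,w(V)\le\frac{hk}{\mu^2n}\cdot L\cdot17\mu n=\frac{17hL}{\mu}\,k\le\frac k4.
\]

\underline{Running time:} routing takes $k$ steps. For the separation phase, consider the potential
\[
\Psi=\sum_K\max\{0,|A\cap K|-1\},
\]
where $K$ ranges over the SCCs of $H-S$. Initially $\Psi\le k-1$, and deleting vertices never increases it. In a separation step we have $a\in B_\rho\cup\Gamma_\rho$ and $b\notin B_\rho$. Afterwards, $a$ and $b$ are therefore not in a common SCC of $H-S$, and $\Psi$ has decreased. Including the final test, this phase takes at most $k$ steps.

Every step consists of a constant number of SCC computations, runs of Dijkstra's algorithm, and sorts, and so takes $O((m+n)\log n)$ time. By Lemma~\ref{lem:load}, the sets $W_u$ have total size at most $\kappa n$. All other data take $O(m+n)$ space.
\end{proof}

\end{document}
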